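\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
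\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\gD}{\Delta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}

\title{Algebraic approximations and a converse to Voisin's counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact K\"ahler manifold of maximal Albanese dimension has an algebraic approximation unless a subquotient of its Albanese torus has endomorphisms that no abelian variety can have, as in Voisin's examples. We prove this and deduce a necessary and sufficient condition. We prove the analogous statement for compact K\"ahler manifolds bimeromorphic to klt K\"ahler varieties with trivial canonical class, provided that the non-projective symplectic factors have transcendental rank at least five over their endomorphism fields.
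\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold $X$ has an \emph{algebraic approximation} if it is the central fiber of a deformation $\cX \to (\gD,o)$ with projective fibers over points arbitrarily close to $o$. The Kodaira problem asks which manifolds have one. All surfaces and threefolds do~\cite{Kod,Lin3}. In higher dimension there are counterexamples, due to Voisin~\cite{Voi1,Voi2} and then to Oguiso~\cite{Og2}.

Positive answers are known for smooth torus fibrations~\cite{Cl,CHL}, for fibrations in abelian varieties over a curve~\cite{Lin1}, in algebraic codimension one~\cite{Lin2}, for klt varieties with trivial canonical class~\cite{BGL}, and, by recent work of Hacon and Wang, for minimal varieties~\cite{HW}. The last two results approximate one model in a bimeromorphic class, whereas the known non-uniruled counterexamples are other models in such a class. They all come from one construction. One takes a torus (Voisin) or a K3 surface (Oguiso) with an endomorphism that cannot exist in the projective category, and records this endomorphism by blowing up its graph. This suggests the following question.

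\begin{que}\label{que}
Let $X$ be a non-uniruled compact K\"ahler manifold with no algebraic approximation. Must such an endomorphism be present in $X$?
\end{que}

We study Question~\ref{que} in two classes of manifolds, both of which contain Voisin's first examples. We begin by saying which endomorphisms of tori are harmless.

\begin{Def}\label{def-tame}
A simple complex torus $S$, with $D = \End(S)\otimes\bQ$, is \emph{tame} if $D$ acts up to isogeny on an abelian variety $S'$ in such a way that $\Lie S \simeq \Lie S'$ as $D\otimes_\bQ \bC$-modules. A complex torus is \emph{tame} if all its simple subquotients are.
\end{Def}

A simple torus is tame whenever the center of $D$ is a totally real field or a CM field (Lemma~\ref{lem-CM}), for instance when $D=\bQ$. The tori used in~\cite{Voi1} are not tame. Our first result answers Question~\ref{que} for manifolds of maximal Albanese dimension, that is, those whose Albanese map is generically finite onto its image.

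\begin{thm}\label{thm-alb}
Let $X$ be a compact K\"ahler manifold of maximal Albanese dimension. If $\Alb(X)$ is tame, then $X$ has an algebraic approximation. In general the following are equivalent.
\begin{enumerate}
\item $X$ has an algebraic approximation.
\item $X$ belongs to a smooth family of compact K\"ahler manifolds over an irreducible base which has at least one projective member.
\item $X$ has arbitrarily small deformations whose Albanese torus is tame.
\end{enumerate}
When they hold, projective manifolds are dense in an irreducible component of the Kuranishi space of $X$.
\end{thm}

Tameness cannot be replaced by a weaker condition on the torus.

\begin{cor}\label{cor-tori}
A complex torus $T$ is tame if and only if every compact K\"ahler manifold bimeromorphic to $T\times T$ has an algebraic approximation.
\end{cor}

Our second result concerns Kodaira dimension zero. Consider a product
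\begin{equation}\label{eq-Y}
Y = T\times W, \qquad W = M_1\times\dots\times M_k\times P,
\end{equation}
where $T$ is a complex torus, the $M_i$ are non-projective primitive symplectic varieties in the sense of~\cite{BL}, and $P$ is a projective variety with canonical singularities, trivial canonical sheaf and $H^1(P,\cO_P)=0$. By the decomposition theorem~\cite{BGL}, every klt compact K\"ahler variety with $c_1=0$ is a finite quotient of such a product (see Remark~\ref{rem-galois}). The recently announced existence of good minimal models (see~\cite[\S1]{HW}) thus implies that every compact K\"ahler manifold of Kodaira dimension zero is bimeromorphic to some $Y/G$. We will not use this fact.

For a primitive symplectic variety $M$, let $H(M)\subset H^2(M,\bQ)$ be the smallest sub-Hodge structure whose complexification contains $H^{2,0}(M)$. Its Hodge endomorphisms form a number field $E$, and we set $r(M)=\dim_E H(M)$.

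\begin{thm}\label{thm-kod0}
Let $X$ be a compact K\"ahler manifold bimeromorphic to $Y/G$, where $Y$ is as in~\eqref{eq-Y} and $G$ is a finite group acting on $Y$. If $T$ is tame and $r(M_i)\ge 5$ for every $i$, then $X$ has an algebraic approximation.
\end{thm}

As far as we know, this is new already when $Y$ is a hyperk\"ahler manifold and $G$ is trivial. Voisin's examples show that the first hypothesis is needed. Oguiso's, which use a K3 surface with $r=1$, show that some bound on $r(M_i)$ is needed. We do not know whether $5$ is the optimal bound, so our answer to Question~\ref{que} in Kodaira dimension zero is incomplete when $1<r(M_i)<5$.

The difficulty in both theorems is that $X$ is built from an arbitrary ideal sheaf, which has to be deformed together with the ambient space. In the torus directions we do this explicitly. We extend Ueno's theorem on subvarieties of tori~\cite[Theorem 10.9]{Ue} to non-reduced subspaces, and then write down a linear family which plays the role of the tautological families of~\cite{Cl,Lin1}. In the symplectic directions we use recurrence instead. The variety $Y$ reappears infinitely often in its own Kuranishi family, its subvarieties reappear with bounded volume, and the compactness of cycle spaces joins these copies into a deformation. The use of Ratner's theorem on period domains is due to Verbitsky~\cite{Ve2}; see also~\cite{AV,BL}. He had earlier shown by twistor methods that reduced subvarieties of a generic hyperk\"ahler manifold deform with it~\cite{Ve1}.

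Section~\ref{sec-prelim} collects general results. Section~\ref{sec-tori} treats the torus directions and Section~\ref{sec-sympl} the symplectic ones. The three statements above are proved in Section~\ref{sec-proofs}.

\section{Preliminaries and general results}\label{sec-prelim}

\subsection{Deformations and modifications}

Ideals are coherent ideal sheaves. A \emph{subquotient} of a torus is a quotient of a subtorus by a smaller subtorus. We say that $X$ has \emph{arbitrarily small deformations} with some property if, in some deformation $\cX\to(\gD,o)$ of $X$, every neighborhood of $o$ contains a point whose fiber has this property. Recall that small deformations of compact K\"ahler manifolds are K\"ahler, and that K\"ahler Moishezon manifolds are projective.

The Kuranishi family is complete at all points near the origin. This gives the following lemma, which lets us deform in several steps.

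\begin{lem}\label{lem-limit}
If $X$ has arbitrarily small deformations which have algebraic approximations, then $X$ has one.\qed
\end{lem}

\begin{lem}\label{lem-down}
Let $\nu : X'\to X$ be a bimeromorphic morphism from a compact variety with quotient singularities to a manifold. Every deformation $\{X'_t\}$ of $X'$ induces, near the origin, a deformation $\{X_t\}$ of $X$ with bimeromorphic morphisms $X'_t\to X_t$.
\end{lem}

\begin{proof}
We have $\nu_*\cO_{X'}=\cO_X$ and $R^1\nu_*\cO_{X'}=0$, so this follows from~\cite[Proposition 11.4]{KM}.
\end{proof}

\begin{lem}\label{lem-res}
Let a finite group $G$ act on a normal compact variety $Y$, and let $X$ be a compact manifold bimeromorphic to $Y/G$. There is a $G$-equivariant resolution $\wt Y\to Y$ such that $\wt Y/G\to X$ is a morphism. It can be chosen to be both a composition of blow-ups with smooth centers and the blow-up of one $G$-invariant ideal.
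\end{lem}

\begin{proof}
By Hironaka's Chow lemma~\cite{Hi}, the map $Y\dashrightarrow X$ becomes holomorphic on the blow-up of some ideal. Apply functorial resolution and principalization~\cite{BM} to $Y$ and the product of the $G$-translates of this ideal. The result carries a relatively ample divisor $-F$ with $F$ effective and $G$-invariant, and it is the blow-up of the direct image of $\cO(-mF)$ for $m\gg0$.
\end{proof}

\begin{rem}\label{rem-galois}
The product cover given by~\cite[Theorem A]{BGL} can be taken to be Galois. Indeed, let $N$ be the fundamental group of the regular part of its Galois closure, and let $N_i$ be the intersection of $N$ with the fundamental group of the regular part of the $i$-th factor. The tangent sheaf of the Galois closure is the sum of a trivial sheaf and of pairwise non-isomorphic stable sheaves, one summand for each factor. The Galois group permutes these foliations, hence also the $N_i$, which are the fundamental groups of their general leaves. So $\prod N_i$ defines a Galois product cover.

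Note also that every automorphism of a product~\eqref{eq-Y} is the product of an automorphism of $T$ and one of $W$. This is because $Y\to T$ is the Albanese map and $W$ has no nonzero vector field.
\end{rem}

\subsection{Hodge groups}

A \emph{Hodge structure} $H$ is a direct sum of pure $\bQ$-Hodge structures, not necessarily polarizable. Let $h:U(1)\to \mathrm{GL}(H_\bR)$ act on $H^{p,q}$ by $z^{p-q}$, and put $C=h(i)$. The \emph{Hodge group} $\Hg(H)$ is the smallest $\bQ$-subgroup of $\mathrm{GL}(H)$ whose real points contain the image of $h$. It is connected, but need not be reductive. It fixes every \emph{Hodge tensor}, that is, every rational $h$-invariant tensor. Its invariant subspaces are the sub-Hodge structures.

A \emph{real polarization} is an $h$-invariant bilinear form $\psi$ on $H_\bR$ such that $\psi(x,Cy)$ is symmetric and positive definite. By~\cite[\S2]{De}, $H$ is polarizable if and only if the group
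\begin{equation}\label{eq-twist}
\{g\in \Hg(H)(\bC) \mid \bar g = C^{-1}gC\}
\end{equation}
is compact.

\begin{Def}
We say that $H$ is \emph{polarizable over} a Hodge structure $H'$ if the kernel of $\Hg(H\oplus H')\to\Hg(H')$ preserves a real polarization of $H$.
\end{Def}

\begin{lem}\label{lem-over}
Assume that $H$ is polarizable over $H'$.
\begin{enumerate}
\item The dual and the subquotients of $H$ are polarizable over $H'$.
\item $H$ remains polarizable over $H'$ if $h$ is conjugated by a real point of $\Hg(H\oplus H')$.
\item If $H'$ is polarizable, then so is $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K$ be the kernel and $\psi$ a $K$-invariant real polarization. For i), $\psi$ induces $K$-invariant real polarizations on the dual and on subquotients, and $K$ surjects onto the corresponding kernels. For ii), conjugation by $g$ replaces $K$ by a subgroup of $K$, and $K$ preserves $g\cdot\psi$ because it is normal. For iii), the elements $g\in K(\bC)$ with $\bar g=C^{-1}gC$ preserve the positive Hermitian form $\psi(x,C\bar y)$. So the group~\eqref{eq-twist} attached to $H\oplus H'$ is an extension of two compact groups.
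\end{proof}

\subsection{The algebra of a torus}\label{ssec-alg}

Let $T$ be a complex torus, $V=H_1(T,\bQ)$, and $J$ the complex structure of $V_\bR=\Lie T$. Let $A\subset\End(V)$ be the smallest $\bQ$-subalgebra with $J\in A_\bR$. The $A$-submodules of $V$ correspond to the subtori of $T$, and $A$ commutes with $\End(T)$. If $\fr$ is the radical of $A$, then
\begin{equation}\label{eq-ss}
A/\fr=\prod_i A_i,\qquad A_i=\End_{D_i}(V_i),
\end{equation}
where the $V_i$ are the first homology groups of the simple subquotients of $T$ up to isogeny, and the $D_i$ are their endomorphism algebras. Definition~\ref{def-tame} says that for every $i$, the image of $J$ in $A_{i,\bR}$ is conjugate under $A_{i,\bR}^\times$ to a polarizable complex structure on $V_i$.

If $J'$ is another complex structure such that $J+J'$ is invertible, a direct computation shows that
\begin{equation}\label{eq-mu}
\mu=(J-J')(J+J')^{-1}\quad\text{satisfies}\quad \mu J=-J\mu,\quad J'=(1+\mu)^{-1}J(1+\mu).
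\end{equation}
In particular, nearby complex structures in a real algebra are conjugate in that algebra.

\section{Ideals on tori and their deformations}\label{sec-tori}

In this section $Y=T\times W$, where $T$ is a complex torus and $W$ is any compact K\"ahler variety with rational singularities, possibly a point. Thus $H^2(W)=H^2(W,\bQ)$ is a pure Hodge structure. A finite group $G$ acts on $T$ and on $W$. We keep the notation of \S\ref{ssec-alg}.

\subsection{Primary ideals}

An ideal $Q\subset\cO_Y$ is \emph{primary} if $\cO_Y/Q$ has irreducible support and no embedded component. Every ideal on $Y$ is a finite intersection of primary ideals~\cite{Siu}. A primary ideal is determined by its germ at any point of its zero set.

\begin{pro}\label{pro-ueno}
Let $Q$ be a primary ideal with zero set $Z$. Let $S\subset T$ be the identity component of the group of translations preserving $Q$, and let $B\supset S$ be the smallest subtorus a translate of which contains the image of $Z$ in $T$. Then $H_1(B/S,\bQ)$ is polarizable over $H^2(W)$.
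\end{pro}

\begin{proof}
For $N\ge1$, consider the sheaf of principal parts of $Y$ whose fiber at $y$ is $\cO_{Y,y}/\fm_y^N$. Translations identify it with the pullback of a coherent sheaf $\cP_N$ on $W$. It has a coherent quotient with fibers $\cO_{Y,y}/(Q+\fm_y^N)$, whose restriction to $Z$ is locally free on a dense Zariski open set $Z_N$. This quotient defines an $S$-invariant meromorphic map over $W$
$$\psi_N: Z\dashrightarrow \Gr(\cP_N)$$
to the relative Grassmannian. For $z,z'\in Z_N$, we have $\psi_N(z)=\psi_N(z')$ if and only if some translation carries $z$ to $z'$ and $Q+\fm_z^N$ to $Q+\fm_{z'}^N$. The fibers therefore shrink as $N$ grows, and the generic rank of $\psi_N$ is constant for all $N$ at least some $N_0$.

Let $z\in\bigcap Z_N$ be a smooth point of $Z$ at which every $\psi_N$ has its generic rank. For $N\ge N_0$, the germs at $z$ of the fibers of the $\psi_N$ are smooth, nested and of the same dimension, so they coincide. Let $\Phi\subset Z$ be the irreducible subvariety with this germ. Each $\psi_N$ is constant on $\Phi\cap Z_N$. If $z+t$ lies in the dense subset $\Phi\cap\bigcap Z_N$ of $\Phi$, then by Krull's theorem the translation by $t$ carries $Q_z$ to $Q_{z+t}$. As $Q$ is primary, this translation preserves $Q$. Hence $\Phi\subset z+S$, and $\psi_{N_0}$ induces on $Z/S$ a map which is generically finite onto its image.

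Let $Z'\to Z/S$ be a resolution on which this map is holomorphic, and let $m=\dim Z'$. If $m=0$ then $B=S$, so assume $m>0$. Let $\lambda=c_1(\cO(1))$ on $\Gr(\cP_{N_0})$, and choose a K\"ahler class $\omega$ on $W$ such that $\lambda+\omega$ is K\"ahler. Up to translation $Z'$ maps to $B/S$, and its image generates $B/S$. So nonzero holomorphic $1$-forms on $B/S$ remain nonzero on $Z'$, and
$$(\alpha,\beta)\mapsto\int_{Z'}\alpha\wedge\beta\wedge(\lambda+\omega)^{m-1}$$
is, up to sign, a real polarization of $H^1(B/S)$. It is a linear combination of the Hodge tensors
$$(\alpha,\beta,w_1,\dots,w_j)\mapsto\int_{Z'}\alpha\,\beta\,w_1\cdots w_j\,\lambda^{m-1-j},\qquad w_1,\dots,w_j\in H^2(W),$$
evaluated at $w_1=\dots=w_j=\omega$. It is therefore preserved by the elements of the Hodge group which act trivially on $H^2(W)$.
\end{proof}

\subsection{The family associated to a collection of ideals}

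Fix ideals $I_1,\dots,I_m$ on $Y$. Choose a finite $G$-stable set $\{Q_j\}$ of primary ideals such that each $I_a$ is the intersection of the $Q_j$ which contain it. Let $S_j\subset B_j$ be the subtori attached to $Q_j$ by Proposition~\ref{pro-ueno}. Let $\fa\subset A$ be the annihilator of $\bigoplus_jH_1(B_j/S_j,\bQ)$, and let $\gD$ be a small ball centered at $0$ in the complex vector space
$$\{\mu\in\fa_\bR\mid \mu J=-J\mu\},$$
on which $i$ acts by $\mu\mapsto J\mu$. The tori
$$T_\mu=(V_\bR,J)/(1+\mu)H_1(T,\bZ)$$
form a holomorphic family $\cT\to\gD$, and $1+\mu$ is an isomorphism of real tori $T\to T_\mu$.

\begin{pro}\label{pro-family}
The $G$-action and the ideals $I_a$ extend to $\cT\times W$, in such a way that $G$-invariant ideals remain invariant. Near each point of the central fiber, $\cT\times W$ with the extended ideals is isomorphic over $\gD$ to $Y\times\gD$ with the constant ideals.
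\end{pro}

\begin{proof}
An element of $G$ acts on $T$ by $x\mapsto\rho x+b$, where $\rho$ commutes with $A$. Through $1+\mu$ it acts on $T_\mu$ by $y\mapsto \rho y+(1+\mu)b$, which is holomorphic in $(y,\mu)$.

Fix a small $\varepsilon>0$. For every $x\in T$ we have a holomorphic chart of $\cT$
$$\Phi_x(x+v,\mu)=(1+\mu)x+v\in T_\mu\qquad (v\in V_\bR,\ |v|<\varepsilon),$$
and we also write $\Phi_x$ for its product with the identity of $W$. Let $C_j$ be the translate of $B_j$ over which the zero set of $Q_j$ lies. If $x,x'\in C_j$ and the images of $\Phi_x$ and $\Phi_{x'}$ meet, then $x'=x+b$ for a small $b\in\Lie B_j$, and
$$\Phi_x^{-1}\Phi_{x'}(y,\mu)=(y+\mu(b),\mu).$$
Since $\mu(b)\in\Lie S_j$, this transition map preserves the constant extension of $Q_j$. So the ideals $\Phi_x(Q_j)$ for $x\in C_j$ glue. Their zero sets lie in the closed set $\bigcup_\mu(1+\mu)C_j\times W$, outside which we extend by the unit ideal. This gives an extension $\mathcal Q_j$ of $Q_j$.

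Extend $I_a$ by the intersection of the $\mathcal Q_j$ with $Q_j\supset I_a$. Near a point of the central fiber lying over $x\in T$, the single chart $\Phi_x$ trivializes all the $\mathcal Q_j$, because those with $x\notin C_j$ are trivial there. The invariance follows from $\Phi_{gx}\circ g=g\circ\Phi_x$.
\end{proof}

\begin{pro}\label{pro-dense}
Assume that $T$ is tame.
\begin{enumerate}
\item There are arbitrarily small $\mu\in\gD$ such that every simple subquotient of $H_1(T_\mu,\bQ)$ is polarizable over $H^2(W)$.
\item If $W$ is projective, there are arbitrarily small $\mu\in\gD$ such that $T_\mu$ is an abelian variety.
\end{enumerate}
\end{pro}

\begin{proof}
In~\eqref{eq-ss}, let $\Lambda$ be the set of $i$ such that $V_i$ is not a subquotient of any $H_1(B_j/S_j,\bQ)$. The image of $\fa$ in $A/\fr$ is $\prod_{i\in\Lambda}A_i$. So the group $\mathcal G$ of units of $A_\bR$ lying in $1+\fa_\bR$ maps onto $\prod_{i\in\Lambda}A_{i,\bR}^\times$. By tameness, there is $g\in\mathcal G$ such that $J_1=g^{-1}Jg$ is polarizable on $V_i$ for all $i\in\Lambda$. For $i\notin\Lambda$ the Hodge structure $V_i$ is unchanged, and it is polarizable over $H^2(W)$ by Proposition~\ref{pro-ueno}.

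Rational points are dense in $\mathcal G$, which is open in $1+\fa_\bR$. Take a rational $g'\in\mathcal G$ close to $g$. Then $J'=g'J_1g'^{-1}$ is close to $J$ and congruent to $J$ modulo $\fa_\bR$. By~\eqref{eq-mu}, it is the complex structure of $T_\mu$ for a small $\mu\in\gD$. The Hodge structures $(V,J')$ and $(V,J_1)$ are isomorphic, which proves i).

Assume now that $W$ is projective. By Lemma~\ref{lem-over}, the $H_1(B_j/S_j,\bQ)$ are polarizable, hence semisimple, so $\fr\subset\fa$. Write $A=A_0\oplus\fr$ with $A_0$ a semisimple subalgebra. By the Wedderburn--Malcev theorem, the subalgebra $\bR[J_1]$ is conjugate under $1+\fr_\bR\subset\mathcal G$ to a subalgebra of $A_{0,\bR}$. We may thus choose $g$ so that $J_1\in A_{0,\bR}$. Then $(V,J_1)$ is a direct sum of the polarizable Hodge structures $(V_i,J_1)$, which proves ii).
\end{proof}

\section{Deforming the symplectic factors}\label{sec-sympl}

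We use the following facts from~\cite{BL} about a primitive symplectic variety $M$. The group $H^2(M,\bZ)$, taken modulo torsion, carries a quadratic form $q$ of signature $(3,b_2-3)$. The locally trivial deformations $M_x$ of $M$ are parameterized by a neighborhood $\Omega$ of $p=H^{2,0}(M)$ in the period domain. The variety $M$ is projective if and only if the space $\NS$ of rational $(1,1)$-classes contains a class of positive square~\cite[Theorem 1.2]{BL}. Finally, if $b_2\ge5$, there is a subgroup $\Mon(M)$ of finite index in $\mathrm O(H^2(M,\bZ))$ such that, for $\gamma\in\Mon(M)$ and very general $x\in\Omega\cap\gamma^{-1}\Omega$, the map $\gamma$ is induced by an isomorphism $M_x\to M_{\gamma x}$~\cite[Theorem 1.1]{BL}.

\subsection{The Hodge group of a non-projective symplectic variety}

Assume that $M$ is not projective, and write $H=H(M)=\NS^\perp$. Either $\NS$ is negative definite, or it is negative semidefinite with a one-dimensional radical $\bQ\ell$. In the second case we call $M$ \emph{degenerate}. Every proper sub-Hodge structure of $H$ lies in $H\cap\NS$. So in the non-degenerate case $H$ is simple. In the degenerate case $H$ is a non-split extension of the simple polarizable Hodge structure $H/\bQ\ell$ by $\bQ\ell$, and $E=\bQ$.

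Let $\bN(M)$ be $\Hg(H^2(M))$ in the non-degenerate case, and the unipotent radical of this group in the degenerate case. The next lemma adapts Zarhin's theorem~\cite{Za}.

\begin{lem}\label{lem-zarhin}
The Hodge structure $H^2(M)$ is not polarizable. If $r(M)\ge5$, then:
\begin{enumerate}
\item $\bN(M)$ is almost simple over $\bQ$ when $M$ is non-degenerate;
\item $\Lie\bN(M)_\bR$ contains a nonzero nilpotent element commuting with $h$;
\item only finitely many rational points of $\bN(M)$ fix $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ span $H^{2,0}$. Suppose first that $M$ is degenerate. Then $H$ is not semisimple, so it is not polarizable and $\bN(M)\ne1$. The group $\bN(M)$ acts trivially on $\NS$ and on the graded pieces of $\bQ\ell\subset\ell^\perp\subset H^2(M)$, which are semisimple. Its Lie algebra therefore consists of maps $x\mapsto q(\ell,x)v-q(v,x)\ell$ with $v\in H/\bQ\ell$. These $v$ form a nonzero sub-Hodge structure, so every $v$ occurs. A nonzero real $v$ of type $(1,1)$ gives ii). A rational $v$ orthogonal to $\sigma$ is zero, which gives iii).

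Suppose now that $M$ is non-degenerate. Then $q$ has three positive directions on $H_\bR$, and only one on $H^{1,1}_\bR$. Let $F\subset E$ be the subfield of self-adjoint elements and $d=\dim_FH$. We have an orthogonal decomposition $H_\bR=\bigoplus H_v$ over the archimedean places of $F$. The class $\sigma$ lies in $H_{v_0}\otimes\bC$ for a real place $v_0$, so $d\ge2$, and the other $H_v$ are of type $(1,1)$. A complex place would contribute signature $(d,d)$, so $F$ is totally real.

A polarization of $H$ would be a multiple of $q$ on each $H_v$. Then $q$ would be negative definite on $H_{v_0}^{1,1}$. It would also be definite on the other $H_v$, hence negative since $d\ge2$. This contradicts the signature, so $H$ is not polarizable.

If $E\ne F$, a place with $E\otimes_FF_v=\bC$ contributes an even number of positive directions, and a place with $E\otimes_FF_v=\bR^2$ contributes $d/2$. The place $v_0$ is of the first kind. As the total is odd, there is a place of the second kind. This forces $d=2$ and $r(M)=1$. So from now on $E=F$ and $d\ge5$.

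Let $\fg=\Lie\bN(M)_\bC$. Since $H$ is a simple module with commutant $F$, the $\fg$-module $H_{v_0}\otimes\bC$ is simple. It is generated by $\sigma$, which is killed by $\fg^{1,-1}$ and scaled by $\fg^{0,0}$. Hence $\fg^{-1,1}\sigma=H^{1,1}_{v_0}$. It follows that $\fg$ contains the $(-1,1)$-part of $\mathfrak{so}(H_{v_0}\otimes\bC)$ and, by conjugation, its $(1,-1)$-part. These two parts generate $\mathfrak{so}(H_{v_0}\otimes\bC)$. As $\fg$ is defined over $\bQ$, we obtain $\bN(M)=\mathrm{Res}_{F/\bQ}\mathrm{SO}(H)$, which gives i). One of the real spaces $H_v^{1,1}$ has signature $(1,n)$ with $n\ge d-3\ge2$, and $\mathfrak{so}(1,n)$ contains nonzero nilpotent elements. This gives ii). A rational point fixing $p$ acts trivially on $\NS$, and acts on $H$ as an isometry lying in $F$, that is, as $\pm1$. This gives iii).
\end{proof}

\subsection{K\"ahler classes and isomorphisms}

\begin{lem}\label{lem-forms}
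Let $\cY\to(\gD,o)$ be a locally trivial deformation, over a smooth base, of a product $Y$ as in~\eqref{eq-Y}. Let $t_n\to o$, and let $\kappa_n\in H^{1,1}(Y_{t_n},\bR)$ converge to a K\"ahler class of $Y$. For large $n$, the class $\kappa_n$ contains a K\"ahler form bounded below by the restriction of a fixed Hermitian form on $\cY$.
\end{lem}

\begin{proof}
Take for $\gD$ a small ball, and let $c_1,\dots,c_m$ be a frame of the Hodge bundle $F^1\subset H^2(Y,\bC)\otimes\cO_\gD$. Using fixed real \v Cech cocycles for a basis of $H^2(Y,\bR)$, view the $c_a$ as holomorphic $2$-cocycles on $\cY$. They vanish in $H^2(\cY,\cO_\cY)$, so they are the coboundaries of holomorphic cochains $f_a$. Write $\kappa_n=\sum_a x_{a,n}c_a(t_n)$, where the coefficients converge. On $Y_{t_n}$, the imaginary part of $\sum_a x_{a,n}f_a$ is a cocycle of pluriharmonic functions. A fixed partition of unity turns it into local potentials of a form in the class $\kappa_n$. These potentials are restrictions of smooth functions on $\cY$ which converge in the $C^\infty$ topology. After adding one fixed smooth function, their limits are strictly plurisubharmonic on $Y$, and the lemma follows.
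\end{proof}

We will repeatedly use Bishop's theorem in the following form: cycles of bounded volume contained in a compact subset of a complex space form a relatively compact subset of its Barlet space~\cite{BaM,Fu}. The next proof follows the classical argument on limits of graphs (see~\cite[\S4]{Hu}).

\begin{lem}\label{lem-torelli}
Assume that $b_2(M)\ge5$. Let $\gamma\in\Mon(M)$ with $\gamma p\in\Omega$, and let $\kappa$ be a K\"ahler class on $M$ such that $\gamma\kappa$ is K\"ahler on $M_{\gamma p}$. Then there is an isomorphism $\iota:M\to M_{\gamma p}$ with $\iota^*(\gamma\kappa)=\kappa$.
\end{lem}

\begin{proof}
Let $\dim M=2m$. Choose very general points $x_n\to p$ and $(1,1)$-classes $\kappa_n\to\kappa$ on $M_{x_n}$. The graph of the isomorphism $M_{x_n}\to M_{\gamma x_n}$ has degree $(2\kappa_n)^{2m}$ with respect to $(\kappa_n,\gamma\kappa_n)$. By Lemma~\ref{lem-forms} and Bishop's theorem, a subsequence of these graphs converges to an effective cycle in $M\times M_{\gamma p}$. This cycle has degree one over each factor, and has degree $(2\kappa)^{2m}$ with respect to $(\kappa,\gamma\kappa)$. The class $\mathrm{pr}_1^*\sigma^m\cdot\mathrm{pr}_2^*(\gamma\bar\sigma)^m$ has nonzero integral over it, so one of its components dominates both factors. This component is the graph of a bimeromorphic map.

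Let $\Gamma$ be a K\"ahler resolution of this component, and let $\alpha,\beta$ be the pullbacks of $\kappa,\gamma\kappa$ to $\Gamma$. These classes are nef and big, with $\alpha^{2m}=\beta^{2m}$ and $(\alpha+\beta)^{2m}\le(2\alpha)^{2m}$. So equality holds in the Brunn--Minkowski inequality for $\alpha$ and $\beta$. By~\cite{FX} this happens only for proportional classes, hence $\alpha=\beta$. Thus each of the two projections of $\Gamma$ contracts the fibers of the other. As $M$ and $M_{\gamma p}$ are normal, $\Gamma$ induces the required isomorphism.
\end{proof}

\subsection{Recurrence}\label{ssec-rec}

Until the end of this section, $Y$ is as in~\eqref{eq-Y}, with $k\ge1$ and $r(M_i)\ge5$ for all $i$. Let
$$\bH=\Hg\big(H_1(T,\bQ)\oplus H^2(W)\big),$$
and let $\bU$ be its unipotent radical. The group $\bH$ acts on $H^2(Y)$. If $M_1$ is degenerate, set $\bL=\bU$. Otherwise, by Lemma~\ref{lem-zarhin}, a unique almost simple factor of $\bH/\bU$ maps onto $\bN(M_1)$, and we let $\bL$ be its preimage in $\bH$.

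In both cases $\bL$ is normal in $\bH$, and $\Lie\bL\to\Lie\bN(M_1)$ is a surjection of Hodge structures whose kernel lies in $\Lie\bU$. Lifting the element of Lemma~\ref{lem-zarhin}~ii), we obtain a unipotent one-parameter subgroup $u(s)$ of $\bL(\bR)$ which commutes with $h$ and acts non-trivially on $H^2(M_1,\bR)$.

As $\Lie\bL$ is a sub-Hodge structure of $\Lie\bH$, the $\bL(\bR)$-orbit of the Hodge filtration is open in its $\bL(\bC)$-orbit. A neighborhood of the base point in this orbit is therefore a complex submanifold $(\gD_0,o)$ of the product of the deformation spaces of $T$ and of the $M_i$. Let $\cY\to\gD_0$ be the corresponding locally trivial deformation of $Y$, in which $P$ is kept constant. We write $Y_t=T_t\times W_t$.

\begin{lem}\label{lem-stable}
The group $\bL$ acts trivially on every polarizable subquotient of $H^2(W)$, in particular on $H^2(P)$. If $t\in\gD_0$ and $M_{1,t}$ is projective, then each $M_{i,t}$ is projective or satisfies $r(M_{i,t})\ge5$.
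\end{lem}

\begin{proof}
The Hodge group of a polarizable Hodge structure is reductive, and the centralizer of $h$ in its real points is compact. So $\bU$ and $u(s)$ map trivially to it. As $\bL/\bU$ is trivial or almost simple, so does $\bL$.

If $M_i$ is degenerate, the Hodge structure $H(M_i)/\bQ\ell$ is thus independent of $t$. Hence $H(M_{i,t})$ is either $H(M_i)$ or a complement of $\bQ\ell$ in it. In the first case $r$ is unchanged. In the second case $H(M_{i,t})$ is non-degenerate with two positive directions, so $M_{i,t}$ is projective.

If $M_i$ is non-degenerate and $\bL$ acts trivially on $H^2(M_i)$, then $M_{i,t}=M_i$. Otherwise $\bL/\bU$ maps onto $\bN(M_i)$, and the image of $\bH$ in $\bN(M_1)\times\bN(M_i)$ is finite over both factors. By the criterion~\eqref{eq-twist}, the polarizability of $H^2(M_{1,t})$ then implies that of $H^2(M_{i,t})$. So $M_{i,t}$ is projective by Lemma~\ref{lem-zarhin}.
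\end{proof}

Fix a K\"ahler class $\omega$ on $Y$.

\begin{pro}\label{pro-rec}
There are points $t_n\to o$ in $\gD_0$, elements $u_n\in\bH(\bR)$, isomorphisms $\iota_n:Y\to Y_{t_n}$ and K\"ahler forms $\theta_n$ on $Y_{t_n}$ such that:
\begin{enumerate}
\item the period of $M_{1,t_n}$ differs from that of $M_1$;
\item the $\theta_n$ are bounded below by a fixed Hermitian form on $\cY$;
\item $\iota_n^*[\theta_n]=u_n\omega$.
\end{enumerate}
\end{pro}

\begin{proof}
First, $u(s)\omega$ is a K\"ahler class for every $s$. Indeed it is of type $(1,1)$, and for every subvariety $Z\subset Y$ we have
$$\int_Z(u(s)\omega)^{\dim Z}=\int_Z\omega^{\dim Z}>0,$$
because integration over $Z$ is a Hodge tensor. On a normal compact K\"ahler variety, a nef class whose top power is positive on every subvariety is K\"ahler (\cite{DP}, and~\cite[\S2]{DHP} for singular varieties). So the set of $s$ for which $u(s)\omega$ is K\"ahler is both open and closed.

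Let $\Gamma\subset\bL(\bR)^\circ$ be an arithmetic subgroup which preserves $H_1(T,\bZ)$ and acts on each $H^2(M_i)$ through $\Mon(M_i)$. It is a lattice, because $\bL$ has no non-trivial character~\cite{BHC}. By Ratner's theorem~\cite[Theorem B]{Ra}, every orbit of a unipotent flow on $\Gamma\backslash\bL(\bR)^\circ$ is equidistributed in its closure, and in particular is recurrent. So there are $s_n\to\infty$ and $\gamma_n\in\Gamma$ such that, with $u_n=u(s_n)$,
$$g_n=\gamma_nu_n\longrightarrow1.$$
For large $n$, the Hodge structure $g_nhg_n^{-1}=\gamma_nh\gamma_n^{-1}$ defines a point $t_n\in\gD_0$, and $t_n\to o$. The images of the $u_n$ in $\bN(M_1)(\bR)$ tend to infinity, hence so do those of the $\gamma_n$. Thus i) holds for large $n$ by Lemma~\ref{lem-zarhin}~iii).

The classes $g_n\omega$ are of type $(1,1)$ on $Y_{t_n}$ and converge to $\omega$. Lemma~\ref{lem-forms} gives forms $\theta_n$ in these classes satisfying ii). Now $\gamma_n$ carries the K\"ahler class $u_n\omega$ of $Y$ to the K\"ahler class $g_n\omega$ of $Y_{t_n}$. Define $\iota_n$ by $\gamma_n$ on $T$, by Lemma~\ref{lem-torelli} on each $M_i$, and by the identity on $P$. Then iii) holds.
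\end{proof}

\subsection{From recurrence to deformations}

\begin{pro}\label{pro-spread}
Let a finite group $G$ act on $Y$, and let $\wt Y\to Y$ be a $G$-equivariant resolution which is a composition of blow-ups with smooth centers. There are a connected manifold $\gD$, a holomorphic map $\gD\to\gD_0$, and a smooth proper family $\wt\cY\to\gD$ with a fiberwise bimeromorphic morphism $\wt\cY\to\cY\times_{\gD_0}\gD$, such that:
\begin{enumerate}
\item $G$ acts on both families over $\gD$, and the morphism is equivariant;
\item over one point of $\gD$, the morphism is $G$-equivariantly isomorphic to $\wt Y\to Y$;
\item the period of $M_{1,t}$ is not constant on $\gD$.
\end{enumerate}
\end{pro}

\begin{proof}
We consider data of the following kind: a reduced germ $(\gD,o)$ over $(\gD_0,o)$; a sequence $t_n\to o$ in $\gD$ lifting a subsequence of the one in Proposition~\ref{pro-rec}; a proper map $\cZ\to\gD$; isomorphisms $\iota_n:Z\to\cZ_{t_n}$ from a fixed variety $Z$; and K\"ahler forms $\theta_n$ on $\cZ_{t_n}$, bounded below by a fixed Hermitian form on $\cZ$. We require that
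\begin{equation}\label{eq-class}
\iota_n^*[\theta_n]=\rho(u_n\omega)+e,
\end{equation}
where $\rho$ is a sum of pullbacks by morphisms $Z\to Y$, the class $e$ is a real combination of first Chern classes of line bundles, and neither depends on $n$. Proposition~\ref{pro-rec} provides such data with $Z=Y$. The conditions are preserved by fiber products over $\gD$, and by any base change to which a subsequence of $(t_n)$ lifts convergently.

\emph{Step 1: generic points.} Replace $(\gD,o)$ by an irreducible subgerm of minimal dimension containing infinitely many $t_n$, and pass to this subsequence. Every proper analytic subgerm then contains only finitely many $t_n$. So a constructible condition holds on a dense Zariski open subset of $\gD$ if and only if it holds at $t_n$ for all large $n$. We make this reduction after each base change.

\emph{Step 2: extending a subvariety.} Let $C\subset Z$ be a subvariety of dimension $d$. For line bundles $L_a$ on $Z$, the map
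$$(w_1,\dots,w_j)\mapsto\int_C\rho(w_1)\cdots\rho(w_j)\,c_1(L_1)\cdots c_1(L_{d-j})$$
is a Hodge tensor on $H^2(Y)$, so it is fixed by $u_n$. By~\eqref{eq-class}, the integral of $\theta_n^d$ over $\iota_n(C)$ is independent of $n$. The cycles $\iota_n(C)$ therefore have bounded volume, and a subsequence converges in the relative Barlet space of $\cZ\to\gD$. Take the germ of this space at the limit as the new base. The universal cycle defines a reduced subspace $\cC\subset\cZ$ whose fiber over $t_n$ has support $\iota_n(C)$. The general fiber of $\cC\to\gD$ is reduced, so $\cC_{t_n}=\iota_n(C)$ as complex spaces for large $n$. A reducible $C$ is treated one component at a time.

\emph{Step 3: blowing up.} Let $\cZ'$ be the blow-up of $\cZ$ along $\cC$. By generic flatness of the normal cone of $\cC$, blowing up commutes with passing to fibers over a dense Zariski open subset of $\gD$. So for large $n$, the map $\iota_n$ lifts to an isomorphism from the blow-up of $Z$ along $C$ onto $\cZ'_{t_n}$, compatible with the tautological bundles $\cO(1)$. Let $\eta$ be a curvature form of $\cO_{\cZ'}(1)$ which is positive relative to $\cZ$. For a small fixed $\varepsilon>0$, the forms $\theta_n+\varepsilon\eta$ are bounded below by a fixed Hermitian form on $\cZ'$ and satisfy~\eqref{eq-class}. We thus obtain data of the same kind for the blow-up.

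\emph{Step 4: conclusion.} Applying Steps 2 and 3 to the successive centers of $\wt Y\to Y$, we obtain data $\wt\cY\to\gD$ with $Z=\wt Y$. Next apply Step 2 to the graphs of the elements of $G$ in $Y\times Y$ and in $\wt Y\times\wt Y$. Consider the following conditions on $t\in\gD$: the map $\wt\cY\to\gD$ is smooth over $t$; the map $\wt\cY_t\to Y_t$ is bimeromorphic; the extended graphs restrict to graphs of automorphisms; and these automorphisms define compatible actions of $G$. These conditions are constructible. They hold at $t_n$ for large $n$, by generic flatness and the isomorphisms $\iota_n$. By Step 1 they hold on a dense Zariski open subset, which we may take to be smooth and over which all our families are flat. We take this subset as the final $\gD$. It contains $t_n$ for large $n$, which gives i) and ii). The periods of the $M_{1,t_n}$ converge to that of $M_1$ without being equal to it, which gives iii).
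\end{proof}

\section{Existence of algebraic approximations}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-alb}]
Assume that $T=\Alb(X)$ is tame, and let $Z\subset T$ be the image of $X$. Choose a proper analytic subset $R\subset Z$ outside which $Z$ is smooth and $X\to Z$ is finite \'etale. By flattening and resolution~\cite{Hi,BM}, there is a blow-up $Z'\to Z$ of an ideal, which is an isomorphism outside $R$, with the following properties. The variety $Z'$ is smooth, the preimage $D$ of $R$ is a simple normal crossing divisor, and the normalization $X'$ of the main component of $X\times_ZZ'$ is finite over $Z'$. As $X'\to Z'$ is \'etale outside $D$, the variety $X'$ has quotient singularities.

Apply Proposition~\ref{pro-family}, with $W$ a point and $G$ trivial, to the ideals in $\cO_T$ of $Z$, of $R$, and of the center of $Z'\to Z$. By local triviality, we obtain a smooth family $\cZ'\to\gD$ with a relative normal crossing divisor $\mathcal D$, deforming $(Z',D)$. The complement of $\mathcal D$ is a topologically trivial fibration over $\gD$. So the \'etale cover of $Z'\setminus D$ extends to $\cZ'\setminus\mathcal D$, and then to a finite normal cover $\cX'\to\cZ'$ by the Grauert--Remmert theorem. This cover is locally a product, so $\cX'\to\gD$ is a deformation of $X'$. By Lemma~\ref{lem-down}, it induces a deformation $\{X_\mu\}$ of $X$. By Proposition~\ref{pro-dense}~ii), $T_\mu$ is projective for arbitrarily small $\mu$. For such $\mu$, the variety $X'_\mu$ is generically finite over a subvariety of $T_\mu$. Hence $X_\mu$ is Moishezon, and so projective.

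This proves the first statement. Together with Lemma~\ref{lem-limit}, it shows that iii) implies i). Restricting to an irreducible component of the base shows that i) implies ii).

Consider now a family as in ii). Its members have maximal Albanese dimension, since for a compact K\"ahler $n$-fold this means that $\bigwedge^{2n}H^1\to H^{2n}$ is nonzero. Pull the family back to the universal cover of a resolution of the base. The Albanese tori give a real-analytic family of complex structures $J_t$ on $H_1(X,\bR)$, indexed by a connected manifold. Let $A$ be the smallest $\bQ$-algebra such that $A_\bR$ contains every $J_t$. Outside a countable union of nowhere dense closed subsets, $A$ is the algebra attached to $\Alb(X_t)$ in \S\ref{ssec-alg}. By~\eqref{eq-mu} all the $J_t$ are conjugate under $A_\bR^\times$, and one of them is polarizable. So $\Alb(X_t)$ is tame for a dense set of $t$, and ii) implies iii).

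Finally, assume i), and apply the last paragraph to an irreducible component of the Kuranishi space which has a projective member. A dense set of its points lie on no other component and parameterize manifolds with algebraic approximations. By completeness, these points are limits of projective members of the same component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-tori}]
If $T$ is tame then so is $T\times T$, and Theorem~\ref{thm-alb} applies. The converse is a variant of Voisin's argument~\cite{Voi1}. Let $S=B/B'$ be a simple subquotient of $T$ which is not tame, so that $\dim S\ge2$. Consider the following subtori of $T\times T$: the two factors, the diagonal, $B\times0$, $B'\times0$, and the preimages in $B\times B$ of the graphs of finitely many generators of $\End(S)$. They all have codimension at least two. Let $\pi:X\to T\times T$ be a composition of blow-ups with smooth centers such that each of these subtori $C$ is the image of an exceptional prime divisor $E_C$. If $F$ is a $\pi$-ample combination of exceptional divisors, then
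$$\pi_*\big(E_C\cdot F^{\dim E_C-\dim C}\big)$$
is a positive multiple of $[C]$.

Let $X_t$ be a small deformation of $X$. Its Albanese map induces the same map $\pi_*$ on cohomology. The kernel of $\pi_*$ on $H^2(X_t)$ is of type $(1,1)$, because Hodge numbers are constant. So the exceptional classes remain Hodge classes, and hence so do the $[C]$. Since $[C]$ corresponds to the line $\det H_1(C,\bQ)$, each $C$ remains a complex subtorus of $\Alb(X_t)$. It follows that $\Alb(X_t)$ has a subquotient $S_t$ which is a small deformation of $S$ and on which $\End(S)$ acts. By~\eqref{eq-mu}, $\Lie S_t\simeq\Lie S$ as modules over $\End(S)\otimes\bC$. As $S$ is not tame, $S_t$ is not an abelian variety, so $X_t$ is not projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kod0}]
We deform $X$ in three steps, as Lemma~\ref{lem-limit} allows. At each step we choose $\wt Y\to Y$ by Lemma~\ref{lem-res} and construct a $G$-equivariant deformation $\wt Y_t\to Y_t$ of it. By Lemma~\ref{lem-down} applied to $\wt Y/G\to X$, this yields a deformation $X_t$ of $X$ which is bimeromorphic to $Y_t/G$. By Remark~\ref{rem-galois}, $G$ always acts separately on $T$ and on $W$.

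\emph{Step 1.} Write $\wt Y$ as the blow-up of a $G$-invariant ideal, and blow up the extension of this ideal given by Proposition~\ref{pro-family}. By local triviality, this is a $G$-equivariant deformation of $\wt Y\to Y$, in which $W$ is constant. By Proposition~\ref{pro-dense}~i), we may therefore assume that
\begin{equation}\label{eq-star}
\text{every simple subquotient of $H_1(T,\bQ)$ is polarizable over $H^2(W)$.}
\end{equation}
From now on we retain only~\eqref{eq-star} and the hypothesis $r(M_i)\ge5$.

\emph{Step 2.} Assume that $k\ge1$, and take the family of Proposition~\ref{pro-spread}. Restrict it to a disc, centered at the point parameterizing $\wt Y$, on which the period $[\sigma(t)]$ of $M_{1,t}$ is not constant. We recall the standard argument which gives projective members (see~\cite{Og1}). The classes of positive square span $H^{1,1}(M_{1,0},\bR)$. So for one such class $\lambda_0$, the holomorphic function $q(\lambda_0,\sigma(t))$ is not identically zero. It vanishes at $t=0$. By Hurwitz's theorem, if $\lambda$ is rational and close to $\lambda_0$, then $q(\lambda,\sigma(t))$ has a zero close to $0$. At this zero $M_{1,t}$ is projective.

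For such $t$, absorb the projective $M_{i,t}$ into $P$. By Lemma~\ref{lem-stable}, the other factors still satisfy $r\ge5$. The Hodge structure on $H_1(T_t)\oplus H^2(W_t)$ is conjugate to the original one under $\bH(\bR)$, so~\eqref{eq-star} persists by Lemma~\ref{lem-over}~i) and~ii). The number $k$ has decreased. By induction, we may assume that $W$ is projective.

\emph{Step 3.} By~\eqref{eq-star} and Lemma~\ref{lem-over}~iii), the simple subquotients of $T$ are now abelian varieties, so $T$ is tame. Repeat the construction of Step 1. By Proposition~\ref{pro-dense}~ii), $T_\mu\times W$ is projective for arbitrarily small $\mu$. The corresponding deformations of $X$ are Moishezon and K\"ahler, hence projective.
\end{proof}

\section{Appendix: A lemma about endomorphism algebras}

\begin{lem}\label{lem-CM}
Let $S$ be a simple complex torus. If the center $K$ of $D=\End(S)\otimes\bQ$ is totally real or CM, then $S$ is tame.
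\end{lem}

\begin{proof}
Let $V=H_1(S,\bQ)$. The algebra $A=\End_D(V)$ is central simple over $K$, say of degree $n$, and $J\in A_\bR$. We first construct a CM field $L\supset K$ of degree $n$ over $K$ such that $L\otimes_KK_w$ is a field at every finite place $w$ where $A$ is ramified. By weak approximation and Krasner's lemma, a totally real field has totally real extensions of any given degree with prescribed completions at finitely many finite places.

Suppose that $K$ is CM, with maximal totally real subfield $K^+$. Take $L=KL^+$, where $L^+/K^+$ is totally real of degree $n$. At the place below $w$, we take $L^+$ totally ramified if $w$ is unramified over $K^+$, and inert otherwise. Suppose next that $K$ is totally real. Then $n$ is even, because $A_\bR$ contains $J$. Take $L=L^+(\sqrt{-\delta})$, where $L^+/K$ is totally real of degree $n/2$ and inert at each $w$, and $\delta\in L^+$ is totally positive with $-\delta$ a non-square at these places.

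The field $L$ splits $A$ at every place, so it embeds in $A$. At a real place of $K$, all square roots of $-1$ in the completion of $A$ are conjugate, by the Skolem--Noether theorem. At a complex place, the completion of $A$ is $M_n(\bC)$ and that of $L$ is conjugate to the diagonal subalgebra. Hence $J$ is conjugate under $A_\bR^\times$ to some $J'\in L\otimes\bR$. As $V$ is a vector space over the CM field $L$, the Hodge structure $(V,J')$ is that of an abelian variety with complex multiplication.
\end{proof}

\end{document}
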